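\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rad}[2]{\sqrt[(#1)]{#2}}
\newcommand{\finite}{\mathrm{finite}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Polynomials nonnegative on a variety intersect a nonconvex set]
{Noncommutative polynomials nonnegative on a variety intersect a nonconvex set}
\author{Claude}
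\date{Autonomous unpublished manuscript}

\begin{abstract}
Helton, Klep and Nelson found an exact certificate for a noncommutative
polynomial to be nonnegative on the zero set of a left module intersected with
the solution set of a linear matrix inequality. We remove the convexity
assumption.

Let $L$ be a monic linear pencil, $F$ an \emph{arbitrary} Hermitian matrix
polynomial, and $I$ a finitely generated left module. We show that
$\ip{p(X)v}{v}\ge0$ at all zeros $(X,v)$ of $I$ with $L(X)\succeq0$ and
$F(X)\succ0$ exactly when
\[
p=\sum_i p_i^*p_i+\sum_i q_i^*Lq_i+\sum_i t_i^*Ft_i
  +\sum_k^{\finite}(r_k^*\iota_k+\iota_k^*r_k).
\]
The $\iota_k$ are polynomials from a real radical of $I$, and the other weights
are free analytic functions. The series converge in norm, and the identity holds
on a neighborhood of the feasible set and of all its regular boundary points.
This neighborhood is independent of $p$ and $I$. Neither boundedness of the set
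nor strict positivity of $p$ is assumed. The variable $X$ ranges over tuples of
bounded operators, and matrices suffice when the feasible set is, for instance,
star-shaped.

The form of the certificate is forced: already for one quadratic $F$, infinitely
many nonpolynomial weights are needed.
\end{abstract}

\maketitle

\section{Introduction}

The Positivstellensatz of \cite[Theorem 1.9]{HKN} is perfect, in that
nonnegativity is equivalent to an identity with no error term. It requires the
inequality constraints to be linear. This paper proves a perfect
Positivstellensatz for constraints of any degree. The definitions are collected
in \S\ref{ss:not}--\S\ref{ss:an}. The main result, Theorem \ref{thm:main}, and
its companions are stated in \S\ref{ss:over}, and \S\ref{ss:guide} compares them
with earlier work.

\subsection{Notation}\label{ss:not}
Let $\cA=\C\langle x_1,\dots,x_g\rangle$ be the free $*$-algebra on $g\ge1$
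Hermitian letters, and put $x_0=1$. Real coefficients and non-symmetric letters
are treated in \S\ref{sec:adapt}. We write $\cM=\cA^{1\times\ell}$ for the left
module of rows, $\cM_d$ for the rows of degree at most $d$, and
$e_1,\dots,e_\ell$ for the standard basis of $\cM_0$. A matrix with $\ell$
columns is viewed as a column of elements of $\cM$, and maps defined on $\cM$
act on it row by row.

A \textbf{point} is a $g$-tuple $X$ of bounded self-adjoint operators on a
Hilbert space $H$. It is a \textbf{matrix point} if $\dim H<\infty$. The norm of
a tuple is the largest norm of an entry, and $T\succ0$ means that $T\succeq c$
for some $c>0$. For a matrix polynomial $G=\sum_wG_w\otimes w$ and tuples
$Z',Z,A$ of operators, not necessarily self-adjoint, set
\[
\partial G(Z',Z)[A]=\sum_w\ \sum_{w=ux_ju'}G_w\otimes u(Z')A_ju'(Z),
\]
where $u,u'$ are words and $j\ge1$. Thus $G'(X)[D]:=\partial G(X,X)[D]$ is the
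derivative of $G$ at $X$ in the direction $D$.

\subsection{Positivity Sets and Regular Points}
Throughout, $L$ is a monic linear pencil, that is, a Hermitian $\nu\times\nu$
matrix polynomial with $\deg L\le1$ and $L(0)=1$. Also, $F$ is any Hermitian
matrix polynomial. Put $G=L\oplus F$, $m=\max\{1,\deg F\}$, and
\[
\cD=\{X: G(X)\succeq0\},\qquad \cU=\{X: L(X)\succeq0,\ F(X)\succ0\}.
\]
We call $X\in\cD$ \textbf{regular} if
\begin{equation}\label{eq:reg}
G(X)+G'(X)[D]\succ0
\end{equation}
for some point $D$ on the same space. This is the standard constraint
qualification of nonlinear programming \cite{Rob}. Every $X\in\cU$ is regular,
with $D=-\sigma X$ for small $\sigma>0$. In the other direction, \eqref{eq:reg}
gives $G(X+\sigma D)\succ0$ for small $\sigma>0$.

The regular points are exhausted by the sets
\[
\cD_n=\big\{X\in\cD:\ \|X\|\le n,\ \ G(X)+G'(X)[D]\succeq\tfrac1n
\text{ for some point $D$ with }\|D\|\le n\big\},\quad n\ge1.
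\]
Indices $n$ with $\cD_n$ empty are skipped in what follows. Given a sequence
$\theta=(\theta_n)$ in $(0,1]$, let $\Omega_n$ consist of the points $Z$ with
$\|Z-X\|\le\theta_n$ for some $X\in\cD_n$. Then $\Omega=\bigcup_n\Omega_n$ is a
neighborhood of the regular points. We write $\|\cdot\|_n$ for the supremum norm
on $\Omega_n$.

\subsection{Zero Sets and Real Radicals}
For a left module $I\subseteq\cM$, put
\[
\cV=\{(X,v):\ X\in\cU,\ v\in H^\ell,\ \iota(X)v=0\text{ for all }\iota\in I\},
\]
and let $J$ be the module of all $a\in\cM$ with $a(X)v=0$ on $\cV$.

We use the real radicals of \cite{HKN}. Let $P$ be a Hermitian matrix
polynomial. A left module $R$ is \textbf{$P$-real} if the following holds: when a
finite sum $\sum p_i^*p_i+\sum q_i^*Pq_i$ lies in the span of the products
$r^*\iota$ and $\iota^*r$ with $r\in\cM$ and $\iota\in R$, all $p_i$ and all rows
of all $Pq_i$ lie in $R$. The smallest $P$-real module containing $I$ is
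$\rad{P}{I}$. For $\ve>0$ we set
\[
G_\ve=L\oplus(F-\ve)\oplus\bigoplus_{j=1}^g\diag(1+\ve x_j,\,1-\ve x_j),
\qquad
\rad{L,F}{I}=\bigcap_{\ve>0}\rad{G_\ve}{I},
\]
and call the latter the \textbf{$(L,F)$-real radical} of $I$.

\subsection{Analytic Weights}\label{ss:an}
Let $t=(t_i)_i$ be a finite or infinite column of functions on $\Omega$, each
$t_i(X)$ being a matrix, of a fixed size, of operators on the space of $X$. We
call $t$ \textbf{analytic} if for each $n$ there are finite columns $t^{[k]}$ of
matrix polynomials, padded with zeros, such that
\begin{equation}\label{eq:an}
\deg t^{[k]}\le k,\qquad \|t-t^{[k]}\|_n=O(e^{-\theta_nk})\quad(k\to\infty).
\end{equation}
This is Bernstein's classical description of analytic functions. In particular,
$t$ is real analytic along every open line segment in $\Omega_n$. The tails of
$t$ tend to zero in $\|\cdot\|_n$, so $\sum_it_i^*Pt_i$ converges uniformly on
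$\Omega_n$ for every matrix polynomial $P$ of matching size.

\subsection{Overview of the Results}\label{ss:over}

\begin{theorem}\label{thm:main}
Let $L$ be a monic linear pencil and $F$ any Hermitian matrix polynomial. There
is a sequence $\theta$, depending only on $L$ and $F$, with the following
property. If the left module $I\subseteq\cM$ is generated in degree at most
$d+1$, and $p\in\cA^{\ell\times\ell}$ is Hermitian of degree at most $2d+1$, then
these statements are equivalent.
\begin{enumerate}[\rm(i)]
\item $\ip{p(X)v}{v}\ge0$ for all $(X,v)\in\cV$.
\item There are analytic columns $(p_i)$, $(q_i)$, $(t_i)$, $(r_k)$ and
polynomials $\iota_k\in\rad{L,F}{I}\cap\cM_{d+1}$ such that, on all of $\Omega$,
\begin{equation}\label{eq:P}\tag{P}
p=\sum_i p_i^*p_i+\sum_i q_i^*Lq_i+\sum_i t_i^*Ft_i
  +\sum_k^{\finite}(r_k^*\iota_k+\iota_k^*r_k).
\end{equation}
\end{enumerate}
\end{theorem}

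The proof is in \S\ref{sec:main}. The force of \eqref{eq:P} is that it holds with
analytic weights near the zeros of $p$ and \emph{across} the regular boundary,
beyond which $p$ may be negative. The commutative analog is false, since the
Motzkin form is not a sum of analytic squares near the origin.

The next two statements, proved in \S\ref{sec:rad}, identify the radical and say
when matrices are enough.

\begin{prop}[Nullstellensatz]\label{prop:null}
If $I$ is finitely generated, then $\rad{L,F}{I}=J$.
\end{prop}

\begin{prop}\label{prop:mat}
Suppose each point of $\cU$ is joined to a tuple of scalars by a norm continuous
path in $\cU$. If the inequality in {\rm(i)} holds whenever $X$ is a matrix
point, then {\rm(i)} holds.
\end{prop}

Convex sets satisfy this hypothesis. So the cases $F=1$, and $L=1$ with $F$
linear, concern the same positivity conditions as parts (1) and (2) of
\cite[Theorem 1.9]{HKN}; see \S\ref{sec:adapt} for non-monic $L$. Without a
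variety we obtain the following.

\begin{cor}\label{cor:reg}
Suppose $\cD$ is nonempty and all its points are regular, so that
$\cD\subseteq\Omega$.
\begin{enumerate}[\rm(1)]
\item A Hermitian $p$ is positive semidefinite on $\cD$ if and only if
\[
p=\sum_i p_i^*p_i+\sum_i q_i^*Lq_i+\sum_i t_i^*Ft_i
\]
on $\Omega$, with analytic weights. If $\cD$ is bounded, the series converge
uniformly on a neighborhood of $\cD$ of fixed radius.
\item The hypothesis holds, and it is enough to test $p$ on matrix points, if
$F=\bigoplus_i(1-f_i)$, where each $f_i$ is homogeneous of positive degree or is
a sum of Hermitian squares of such polynomials.
\end{enumerate}
\end{cor}

Part (2) covers $1-x_1^2-x_2^4$, $1-x_1^4-x_2^4$, the constraint
$\|x_1x_2-x_2x_1\|\le c$ with $c>0$, and all intersections of these sets with one
another and with the solution set of a monic pencil.

For linear $F$ the theorem of \cite{HKN} says more than ours: the sums are finite
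and the weights are polynomials of small degree. One would like this for all $F$,
but it is false. The other visible restrictions in Theorem \ref{thm:main} are
needed too.

\begin{prop}\label{prop:sharp}\mbox{}
\begin{enumerate}[\rm(1)]
\item There is a scalar quadratic $F$, with $\cD$ bounded and regular at every
point, and a linear $p\succeq0$ on $\cD$, such that every identity \eqref{eq:P}
with $I=\{0\}$ has infinitely many nonpolynomial weights $t_i$.
\item In general \eqref{eq:P} cannot be made to hold near a nonregular point.
\item The theorem fails if $F(X)\succ0$ is replaced by $F(X)\succeq0$ in the
definition of $\cV$, and the radical by the corresponding $J$, even when $\cD$ is
bounded and regular at every point.
\item For general $F$, matrix points do not suffice in {\rm(i)}.
\end{enumerate}
\end{prop}

\subsection{Context and Reader's Guide}\label{ss:guide}
Perfect certificates in the free algebra begin with Helton \cite{Hel} and
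McCullough \cite{McC}. They were obtained for monic pencils in \cite{HKM}, and
for arbitrary pencils together with a variety in \cite{HKN}. Later work admits
operator coefficients \cite{Zal,JKM}, rational functions \cite{Pas,Vol21}, or
both \cite{JKV}, again with linear constraints. The nonconvex cases known to us
have special structure, such as tuples of isometries \cite{HMP} and a family of
quadratics in \cite{Vol21}. For general constraints there is the theorem of
Helton and McCullough \cite{HM}, which also tests on operators, but needs an
Archimedean hypothesis and \emph{strict} positivity. Infinite sums of free
analytic squares occur in the realization theory of Agler and McCarthy
\cite{AM15}, for hereditary expressions on the inside of a polynomial polyhedron.

Our proof follows the separation and Gelfand--Naimark--Segal (GNS) scheme of
\cite{HM,HKN}. The obstacle is that the cone of finite certificates is not
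closed. We therefore separate $p$ only from the certificates whose weights obey
fixed bounds of the type \eqref{eq:an}. The resulting functional is not positive.
However, its failure of positivity is controlled by evaluation at a nearly
self-adjoint tuple close to a regular point. The new step is to add this
evaluation to the GNS forms while moving the regular point inward. This produces
a genuine element of $\cV$.

Three auxiliary devices are borrowed. The slowly varying cutoffs of
\S\ref{sec:rad} go back to Voiculescu \cite{Voi}; see \cite{LS,CV} for related
uses with polynomial relations. The exponential conjugation in \S\ref{sec:main}
is that of Combes and Thomas \cite{CT}. The use of unitaries to gain compactness
is as in the wandering Montel theorem \cite{AM18}.

In \S\ref{sec:rad} we prove Propositions \ref{prop:null} and \ref{prop:mat}. The
modified GNS construction occupies \S\ref{sec:fun}. Theorem \ref{thm:main} and
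Corollary \ref{cor:reg} are proved in \S\ref{sec:main}, and Proposition
\ref{prop:sharp} in \S\ref{sec:ex}.

\section{Properties of the $(L,F)$-Real Radical}\label{sec:rad}

This section shows that the algebraically defined radical is the vanishing module
$J$. The same tool then reduces operators to matrices.

\subsection{Cutoffs}

\begin{lemma}\label{lem:cut}
Let $E_0\subseteq E_1\subseteq\cdots$ be finite-dimensional subspaces of $H$, and
let $n,M\ge1$. There are commuting positive contractions $h_0,\dots,h_n$ on $H$
such that
\begin{enumerate}[\rm(a)]
\item $\sum_ih_i^2=1$, and $h_ih_{i'}=0$ if $|i-i'|>1$;
\item $h_0=1$ on $E_1$, and $h_0,\dots,h_{n-1}$ have range in $E_{nM+1}$;
\item $\|[T,h_i]\|\le\pi\|T\|/M$ if $T=T^*$ and $TE_k\subseteq E_{k+1}$ for all
$k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ act as $\max\{0,k-1\}/M$ on $E_k\ominus E_{k-1}$ for $k\le nM+1$,
where $E_{-1}=0$, and as $n$ on $E_{nM+1}^\perp$. Put
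$h_i=\cos(\frac\pi2\min\{1,|\phi-i|\})$. Then (a) and (b) are clear. For (c), note
that $T$ is block tridiagonal, and that the values of $h_i$ on adjacent blocks
differ by at most $\pi/(2M)$.
\end{proof}

\subsection{The Nullstellensatz}

\begin{lemma}\label{lem:finite}
If $I$ is finitely generated and $p$ satisfies {\rm(i)}, then for every $\ve>0$
the polynomial $p$ is a finite sum of terms $t^*G_\ve t$ and
$r^*\iota+\iota^*r$, with polynomial $t,r$ and with $\iota\in\rad{G_\ve}{I}$.
\end{lemma}

\begin{proof}
Suppose not. Let $R=\rad{G_\ve}{I}$, and let $d$ bound the degrees of $p$ and of
the generators of $I$. Fix $k\ge m$, and work in the real space of Hermitian
elements of $\cA^{\ell\times\ell}$ modulo all sums of terms
$r^*\iota+\iota^*r$ with $\iota\in R$.

Among the columns $t$ over $\cM_{d+k}$, consider the subspace of those for which
all rows of $G_\ve t$ lie in $R$. The class of $t^*G_\ve t$ depends only on $t$
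modulo this subspace. Let $\mathcal B$ be the convex hull of these classes as $t$
runs over the unit sphere of a complement. It is compact and finite-dimensional,
and $0\notin\mathcal B$ because $R$ is $G_\ve$-real. By assumption $p$ is not in
the cone over $\mathcal B$, so $0$ is not in the convex hull of
$\mathcal B\cup\{-p\}$. Separation yields a Hermitian functional $\lambda$ on
$\cA^{\ell\times\ell}$ that kills each $r^*\iota$, is strictly positive on
$\mathcal B$, and has $\lambda(p)<0$.

The blocks $1\pm\ve x_1$ show that $\ip ab=\lambda(b^*a)$ is an inner product on
$E_k=\cM_{d+k}/(R\cap\cM_{d+k})$. Define a point $X^{(k)}$ on $E_k$ by
$\ip{X^{(k)}_ja}{b}=\lambda(b^*x_ja)$. On $E_{k-1}$ the operator $X_j^{(k)}$ is
multiplication by $x_j$. We have $L(X^{(k)})\succeq0$ and
$\|X^{(k)}\|\le1/\ve$, and the compression of $F(X^{(k)})-\ve$ to $E_{k-m}$ is
positive semidefinite. The vector $v=(e_1,\dots,e_\ell)$ is killed by $I$, and
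$\ip{p(X^{(k)})v}{v}=\lambda(p)<0$.

Now let $k$ vary. Orthonormal bases adapted to $E_0\subseteq\dots\subseteq E_k$
identify these flags isometrically with initial parts of one flag, whose union is
dense in a Hilbert space $H$. Along a subsequence, $X^{(k)}$ converges on each
$E_n$ to a point $X$. It satisfies $X_jE_n\subseteq E_{n+1}$, $L(X)\succeq0$ and
$F(X)\succeq\ve$. Take $h_0,h_1$ from Lemma \ref{lem:cut} with $n=1$, and for
$k>M+1$ put $Y=h_0X^{(k)}h_0+h_1Xh_1$. Then $L(Y)\succeq0$ and
\[
Y-X=h_0(X^{(k)}-X)h_0+h_0[X,h_0]+h_1[X,h_1].
\]
Choosing $M$ and then $k$ large gives $F(Y)\succ0$. As $Y=X^{(k)}$ on $E_0$, we
have $a(Y)v=a(X^{(k)})v$ for $a\in\cM_d$. So $(Y,v)\in\cV$ violates (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:null}]
If $(X,v)\in\cV$, then $G_\ve(X)\succeq0$ for some $\ve>0$. The module
$\{a:a(X)v=0\}$ is then $G_\ve$-real and contains $I$. Hence
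$\rad{L,F}{I}\subseteq J$. Conversely, if $a\in J$, then Lemma \ref{lem:finite}
applies to $p=-a^*a$ and shows that $a\in\rad{G_\ve}{I}$ for every $\ve$.
\end{proof}

\subsection{Testing on Matrices}

\begin{proof}[Proof of Proposition \ref{prop:mat}]
Let $(X,v)\in\cV$, and fix a path in $\cU$ from $X$ to a scalar tuple. Along it,
$F\succeq\ve$ for some $\ve>0$. Given $\eta>0$, choose points
$X=X^{(0)},\dots,X^{(n)}$ on the path, with $X^{(n)}$ scalar and
$\|X^{(i)}-X^{(i+1)}\|\le\eta$. Apply Lemma \ref{lem:cut} to
\[
E_0=\{a(X)v:a\in\cM_{2d+1}\},\qquad E_{k+1}=E_k+\sum_{i,j}X^{(i)}_jE_k.
\]
Let $V$ be the isometric column $(h_i)_i$, let $\hat X=\bigoplus_iX^{(i)}$, and
put $Y=V^*\hat XV$. Then $L(Y)\succeq0$, and $Y=X$ on $E_0$.

As $M\to\infty$, the $i$th entry of $\hat XV-VY$ equals
\[
\Big(\sum_{|i'-i|=1}(X^{(i)}-X^{(i')})h_{i'}^2\Big)h_i+o(1).
\]
Since $\sum h_i^2=1$, this gives $\|\hat XV-VY\|\le2\eta+o(1)$. Hence
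$\|F(Y)-V^*F(\hat X)V\|\le C\eta+o(1)$, where $C$ depends only on $F$ and the
path. So $F(Y)\succ0$ for small $\eta$ and large $M$.

Finally, $Y-X^{(n)}=\sum_{i<n}h_i(X^{(i)}-X^{(n)})h_i$ has range in $E_{nM+1}$,
so this space reduces $Y$. The restriction $Y'$ is a matrix point with
$(Y',v)\in\cV$ and $p(Y')v=p(X)v$.
\end{proof}

\section{Almost Positive Linear Functionals}\label{sec:fun}

The goal of this section is Proposition \ref{prop:key}. It bounds $\lambda(p)$
from below for functionals $\lambda$ that are positive only up to a controlled
error.

\subsection{Reduction to Linear Data}
Put $J_1=J\cap\cM_1$. Call $(I,p)$ \textbf{reduced} if $\deg p\le1$, the space
$J_1$ generates $I$, and $J\cap\cM_0=\{0\}$.

\begin{lemma}\label{lem:red}
It suffices to prove {\rm(i)}$\Rightarrow${\rm(ii)} for reduced $(I,p)$ and
$d=0$.
\end{lemma}

\begin{proof}
Let $\mathbf b$ be a matrix whose $\ell'$ rows form a basis of $\cM_d$ modulo
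$J\cap\cM_d$. For $a\in\cM_d$, define the constant row $\bar a$ by
$a-\bar a\mathbf b\in J$. The polynomial $p$ is a sum of terms $a^*x_ja'$ with
$a,a'\in\cM_d$ and $0\le j\le g$. Hence
\begin{equation}\label{eq:red}
p=\mathbf b^*p'\mathbf b+\sum^{\finite}(r^*\iota+\iota^*r)
\end{equation}
with $p'$ Hermitian, $\deg p'\le1$, $r\in\cM$ and $\iota\in J\cap\cM_d$. If
$\ell'=0$, this is (ii). Otherwise let $I'\subseteq\cA^{1\times\ell'}$ be
generated by the rows $\iota$ with $\deg\iota\le1$ and $\iota\mathbf b\in J$. We
claim that its zero set is
\[
\cV'=\{(X,\mathbf b(X)v):(X,v)\in\cV\}.
\]
The inclusion $\supseteq$ is clear. Given $(X,u)\in\cV'$, put $v_i=\bar e_iu$.
For $a\in\cM_{d-1}$ we have $x_j\bar a-\overline{x_ja}\in I'$. By induction on the
degree, $a(X)v=\bar au$ for all $a\in\cM_d$, and so $\mathbf b(X)v=u$. A generator
$\sum_{j=0}^gx_ja_j$ of $I$, with $a_j\in\cM_d$, gives $\sum_jx_j\bar a_j\in I'$
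and therefore kills $v$. This proves the claim.

It follows that $(I',p')$ is reduced and satisfies (i). Substitute a certificate
for $p'$ into \eqref{eq:red}. Right multiplication by $\mathbf b$ preserves
analyticity and takes the generators of $I'$ into $J\cap\cM_{d+1}$. By
Proposition \ref{prop:null} we obtain (ii).
\end{proof}

For reduced data, let $Q$ be the space of constant $\nu\times\ell$ matrices $q$
such that all rows of $Lq$ lie in $J_1$. The next lemma supplies a zero of $I$ at
which the constraints are as strict as they can be.

\begin{lemma}\label{lem:slater}
For reduced $(I,p)$ there are $(X^{(0)},v^{(0)})\in\cV$ and $\omega_0\in(0,1]$
such that the entries of $v^{(0)}$ are linearly independent,
$F(X^{(0)})\succeq\omega_0^2$, and
\[
\ip{L(X^{(0)})\zeta}{\zeta}\ge\omega_0^2\|\zeta\|^2
\qquad\text{for all }\zeta\perp Qv^{(0)}.
\]
\end{lemma}

\begin{proof}
As $\dim\cM_1<\infty$, some finite direct sum $(X,v^{(0)})$ of elements of $\cV$
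is killed by no row in $\cM_1\setminus J_1$. The entries of $v^{(0)}$ are then
independent. Let $P$ project onto their span, and set
$X^{(0)}=(1-\sigma)X+\sigma PXP$ with $\sigma>0$ so small that
$F(X^{(0)})\succ0$. The generators of $I$ are linear, so they vanish at
$(PXP,v^{(0)})$ and at $(X^{(0)},v^{(0)})$. Moreover,
\[
L(X^{(0)})\succeq\sigma\big(PL(X)P+(1-P)\big).
\]
The right side is positive semidefinite with finite spectrum. Its kernel consists
of the vectors $qv^{(0)}$ with $q$ constant and $L(X)qv^{(0)}=0$, so it equals
$Qv^{(0)}$.
\end{proof}

\subsection{A Perturbed GNS Construction}\label{ss:gns}
Let $\lambda$ be a Hermitian linear functional on $\cA^{\ell\times\ell}$. Let $Z$
be a $g$-tuple of bounded operators on a Hilbert space $K$, \emph{not} assumed
self-adjoint, and let $T:\cM\to K$ be linear with $T(x_ja)=Z_jTa$. Given
self-adjoint operators $W_0,\dots,W_g$ on $K$, define Hermitian forms on $\cM$ by
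\begin{equation}\label{eq:forms}
\Gamma_j(a,b)=\lambda(b^*x_ja)+\ip{W_jTa}{Tb},\qquad 0\le j\le g.
\end{equation}
Assume that, for some constant $c$ and all $a$ and $j$,
\begin{equation}\label{eq:bdd}
\|Ta\|^2\le2\Gamma_0(a,a),\qquad|\Gamma_j(a,a)|\le c\,\Gamma_0(a,a).
\end{equation}
Let $H$ be the Hilbert space obtained from $(\cM,\Gamma_0)$ by separation and
completion. The forms $\Gamma_1,\dots,\Gamma_g$ define a point $Y$ on $H$, and
$T$ extends to $H$ with $\|T\|^2\le2$. Put $A_j=W_j-W_0Z_j$ for $j\ge1$, and
$Z^*=(Z_1^*,\dots,Z_g^*)$. A \textbf{short product} is a product of at most $m$
entries of $Z$ and $Z^*$, possibly empty.

\begin{lemma}\label{lem:gns}
Let $\omega$ be a contraction on $K$ and $0<\alpha\le1$. Suppose that
\begin{equation}\label{eq:small}
\|uA_ju'\zeta\|\le\alpha\|\omega\zeta\|
\end{equation}
for all $\zeta\in K$, all $j$ and all short products $u,u'$. Set
$\Phi=W_0G(Z)+\partial G(Z^*,Z)[A]$. Then for every column $t$ over $\cM$,
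\[
\big|\ip{G(Y)t}{t}-\lambda(t^*Gt)-\ip{\Phi Tt}{Tt}\big|
\le C_G\,\alpha^2\|\omega Tt\|^2,
\]
where $C_G$ depends only on $G$.
\end{lemma}

\begin{proof}
From \eqref{eq:forms}, $\Gamma_j(a,b)-\Gamma_0(x_ja,b)=\ip{A_jTa}{Tb}$. That is,
\[
Y_ja=x_ja+T^*A_jTa\qquad\text{in }H.
\]
Hence $TY_j=\hat Z_jT$ with $\hat Z_j=Z_j+TT^*A_j$. Since $Y_j$ is self-adjoint,
also $Y_jT^*=T^*\hat Z_j^*$. For a word $w$, telescoping gives
\[
w(Y)a-wa=\sum_{w=ux_ju'}u(Y)\,T^*A_jT(u'a)
=T^*\,\partial w(\hat Z^*,Z)[A]\,Ta .
\]
As $\Gamma_0(wa,b)=\lambda(b^*wa)+\ip{W_0w(Z)Ta}{Tb}$, we arrive at the exact
formula
\[
\ip{w(Y)a}{b}=\lambda(b^*wa)
+\big\langle\big(W_0w(Z)+\partial w(\hat Z^*,Z)[A]\big)Ta,\,Tb\big\rangle .
\]
Let $w$ have length at most $m$, and expand using
$\hat Z_i^*=Z_i^*+A_i^*TT^*$. The terms without $TT^*$ add up to
$\partial w(Z^*,Z)[A]$. Every other term has the form $u_1A_i^*Bu_2A_ju_3$ with
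short products $u_1,u_2,u_3$. Here $B$ is a product of at most $m$ factors $TT^*$
and of factors $uA_{i'}^*$ with $u$ short. The latter are contractions by
\eqref{eq:small}, so $\|B\|\le2^m$. Such a term contributes
\[
|\ip{Bu_2A_ju_3Ta}{A_iu_1^*Tb}|\le2^m\alpha^2\|\omega Ta\|\,\|\omega Tb\|.
\]
Summing over the monomials in the entries of $G$ finishes the proof.
\end{proof}

\subsection{The Choice of the Neighborhood}\label{ss:theta}
Fix $\alpha\in(0,1]$ with $C_G\alpha^2\le\frac18$. For $n\ge1$ choose
$\tau_n\in(0,\frac12]$, and put $\omega_n=\sqrt{\tau_n/n}$, so that the following
holds. Let $X\in\cD_n$, let $D$ be as in the definition of $\cD_n$, let $Z$ be any
tuple with $\|Z-X\|\le\tau_n^2$, and put $A=X+\tau_nD-Z$. Then, for all short
products $u,u'$,
\begin{equation}\label{eq:tau}
\|uA_ju'\|\le\tfrac12\alpha\omega_n,\qquad
\re\big(G(Z)+\partial G(Z^*,Z)[A]\big)\succeq\tau_n^2+\tfrac12\omega_n^2 .
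\end{equation}
Any sufficiently small $\tau_n$ will do. Indeed, $A=\tau_nD+O(\tau_n^2)$ and
\[
G(Z)+\partial G(Z^*,Z)[A]
=(1-\tau_n)G(X)+\tau_n\big(G(X)+G'(X)[D]\big)+O(\tau_n^2),
\]
with implied constants that depend only on $G$ and $n$. Now fix
$\theta_n\in(0,1]$ with
\begin{equation}\label{eq:theta}
\theta_n+2(n+1)(e^{\theta_n}-1)\le\tau_n^2.
\end{equation}
This is the sequence $\theta$ of Theorem \ref{thm:main}.

\subsection{From Functionals to Zeros of $I$}

\begin{prop}\label{prop:key}
Let $(I,p)$ be reduced and satisfy {\rm(i)}, and let $(\iota_k)$ be a basis of
$J_1$. There are numbers $\kappa_n>0$ and $\ve_N\in(0,1/N]$, for $n,N\ge1$, with
the following property.

For $1\le n\le N$, let $X^{(n)}\in\cD_n$ act on $K_n$, let $Z^{(n)}$ be a tuple of
operators with $\|Z^{(n)}-X^{(n)}\|\le\tau_n^2$, and let $S_n:\cM\to K_n$ be
linear with $S_n(x_ja)=Z^{(n)}_jS_na$. Let $\lambda$ be a Hermitian functional,
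and suppose that
\begin{enumerate}[\rm(a)]
\item $\lambda(t^*G_{\ve_N}t)\ge-\sum_n\|S_nt\|^2$ for all columns $t$ over
$\cM$;
\item $|\lambda(a^*\iota_k)|^2\le\sum_n\kappa_n\|S_na\|^2$ for all $a\in\cM$ and
all $k$;
\item $\|S_ne_i\|^2\le\kappa_n$ for all $n$ and $i$.
\end{enumerate}
Then $\lambda(p)>-1$.
\end{prop}

\begin{proof}
Let $(X^{(0)},v^{(0)})$, on the space $K_0$, and $\omega_0$ be as in Lemma
\ref{lem:slater}. We use two parameters $\sigma,\eta\in(0,1]$. The letter $C$
denotes constants that depend only on $L$, $F$, $p$, the $\iota_k$ and the data
from that lemma. We give $\cM_0$ and $\cM_1\cong\cM_0^{g+1}$ their Euclidean norms
$|\cdot|$.

\smallskip\emph{Step 1: the unadjusted forms.}
On $K=K_0\oplus K_1\oplus\dots\oplus K_N$ put
\[
Z=X^{(0)}\oplus\bigoplus_{n\ge1}Z^{(n)},\qquad W_0^\circ=1,\qquad
W_j^\circ=X_j^{(0)}\oplus\bigoplus_{n\ge1}\big(X_j^{(n)}+\tau_nD_j^{(n)}\big),
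\]
where $D^{(n)}$ is a direction witnessing $X^{(n)}\in\cD_n$. Let $T:\cM\to K$ have
the components $T_0a=\sigma a(X^{(0)})v^{(0)}$ and $T_n=S_n/\tau_n$. Then
$T(x_ja)=Z_jTa$. Write $\Gamma_j^\circ$, $A^\circ$ and $\Phi^\circ$ for the
objects of \S\ref{ss:gns} formed with $W^\circ$.

Let $\omega$ and $\rho$ act on $K_n$ as the scalars $\omega_n$ and $\rho_n$, where
\[
\rho_0=\omega_0(1+\|X^{(0)}\|)^{-m-1},\qquad
\rho_n=\omega_n(n+1)^{-m-1}\quad(n\ge1).
\]
Both are contractions. For every product $u$ of at most $m+1$ entries of $Z$ and
$Z^*$,
\begin{equation}\label{eq:rho}
\rho u=u\rho,\qquad\|\rho u\zeta\|\le\|\omega\zeta\|.
\end{equation}

By (b) and the Riesz representation theorem, $\lambda(b^*\iota_k)=\ip{\xi_k}{Tb}$
for a vector $\xi_k\in K$ whose $K_0$-component is zero and whose
$K_n$-component has norm at most $\sqrt{\kappa_n}$. If
$\iota=\sum_{j=0}^gx_jc_j\in J_1$ with $c_j\in\cM_0$, then the $K_0$-component of
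$\sum_jW_j^\circ Tc_j$ is $\sigma\iota(X^{(0)})v^{(0)}=0$. Using (c) for the other
components, we obtain a linear map $\xi:J_1\to K$ such that
\begin{equation}\label{eq:defect}
\sum_{j=0}^g\Gamma_j^\circ(c_j,b)=\ip{\xi(\iota)}{Tb}\qquad(b\in\cM).
\end{equation}
Its $K_0$-component is zero, and its $K_n$-component has norm at most
$Cn\sqrt{\kappa_n}/\tau_n$. Given $\eta$, we may therefore choose the $\kappa_n$,
independently of $N$, so that
\begin{equation}\label{eq:eta}
\|\rho^{-1}\xi\|\le\eta,\qquad
\sum_{n\ge1}n\|T_nc\|^2\le\eta|c|^2\quad(c\in\cM_0).
\end{equation}

\smallskip\emph{Step 2: enforcing the equations.}
Let $\xi'=\rho^{-1}\xi$ and $U=\rho T|_{\cM_0}$. Then $\|U\|\le C$. Since the
entries of $v^{(0)}$ are independent, $U$ has the left inverse
$U^+=(U^*U)^{-1}U^*$, with $\|U^+\|\le C/\sigma$. Let $\Pi=UU^+$ be the projection
onto the range of $U$.

Consider the real linear map that sends self-adjoint operators $H_0,\dots,H_g$ on
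$\cM_0$ to the operator
\[
J_1\to\cM_0,\qquad \sum_jx_jc_j\mapsto\sum_jH_jc_j .
\]
This map depends only on $J_1$. Its range contains $U^*\xi'$, by
\eqref{eq:defect} with $b\in\cM_0$, because the forms $\Gamma_j^\circ$ are
Hermitian. So $U^*\xi'$ has a preimage $(H_j)$ with $\|H_j\|\le C\eta$. Next,
extend $\xi'$ by zero on $\cM_1\ominus J_1$, and write
$\xi'(\sum_jx_jc_j)=\sum_jB_jc_j$, so that $\|B_j\|\le\eta$. The operators
\[
\Delta_j=(U^+)^*H_jU^++(1-\Pi)B_jU^++(U^+)^*B_j^*(1-\Pi),\qquad0\le j\le g,
\]
are self-adjoint, and $\|\Delta\|\le C\eta/\sigma^2$. For
$\iota=\sum_jx_jc_j\in J_1$ they satisfy
\[
\sum_j\Delta_jUc_j=\Pi\xi'(\iota)+(1-\Pi)\xi'(\iota)=\xi'(\iota).
\]
Put $W_j=W_j^\circ-\rho\Delta_j\rho$, and form $\Gamma_j$, $A$ and $\Phi$ with
$W$. Now \eqref{eq:defect} becomes
\begin{equation}\label{eq:var}
\sum_{j=0}^g\Gamma_j(c_j,b)=0\qquad\Big(\sum_jx_jc_j\in J_1,\ b\in\cM\Big).
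\end{equation}
From here on $\eta/\sigma^2$ is taken so small that
$\|\Delta\|\le\alpha/4$ and that \eqref{eq:Phi} below holds.

\smallskip\emph{Step 3: the inequalities.}
Choose $\ve=\ve_N\le1/N$ with
\[
\ve\,(\|X^{(0)}\|+2N+1)\le\tfrac12,\qquad
8\ve\le\min_{0\le n\le N}\omega_n^2 .
\]
Then $\ve\|W_j\|\le\frac12$ for $j\ge1$. Also $\frac34\preceq W_0\preceq2$ and
$\sum_n\|S_na\|^2\le\frac14\|Ta\|^2$. Applying (a) to the blocks $1\pm\ve x_j$, and
to their average, gives
\[
\Gamma_0(a,a)\pm\ve\Gamma_j(a,a)\ge0,\qquad\Gamma_0(a,a)\ge\tfrac12\|Ta\|^2.
\]
So \eqref{eq:bdd} holds, and we obtain a point $Y$ on $H$. Put
$y=(e_1,\dots,e_\ell)\in H^\ell$. By \eqref{eq:var}, $\iota(Y)y=0$ for all
$\iota\in J_1$, and hence for all $\iota\in I$.

We have $A_j=A_j^\circ-\rho\Delta_j\rho+\rho\Delta_0\rho Z_j$, where $A_j^\circ$
is block diagonal and vanishes on $K_0$. Thus \eqref{eq:tau} and \eqref{eq:rho}
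imply \eqref{eq:small}. Also by \eqref{eq:rho},
\begin{equation}\label{eq:Phi}
|\ip{(\Phi-\Phi^\circ)\zeta}{\zeta}|\le C\|\Delta\|\,\|\omega\zeta\|^2
\le\tfrac18\|\omega\zeta\|^2.
\end{equation}
The operator $\Phi^\circ$ is block diagonal. Its block on $K_0$ is $G(X^{(0)})$,
and the others are estimated in \eqref{eq:tau}. Lemma \ref{lem:gns} now yields
\begin{equation}\label{eq:lower}
\begin{split}
\ip{G(Y)t}{t}\ \ge\ &\Big(\lambda(t^*Gt)+\sum_{n\ge1}\|S_nt\|^2\Big)
+\ip{G(X^{(0)})T_0t}{T_0t}\\
&+\tfrac12\sum_{n\ge1}\omega_n^2\|T_nt\|^2-\tfrac14\|\omega Tt\|^2 .
\end{split}
\end{equation}

First let $t$ be supported in the block $F$. Since
$\ip tt=\lambda(t^*t)+\ip{W_0Tt}{Tt}$, it follows from \eqref{eq:lower}, from (a)
for the block $F-\ve$, and from Lemma \ref{lem:slater} that
\[
\ip{(F(Y)-\ve)t}{t}\ge\tfrac14\|\omega Tt\|^2-2\ve\|Tt\|^2\ge0 .
\]
Next let $t$ be supported in the block $L$. For $q\in Q$ we have
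$L(Y)q=(Lq)(Y)y=0$, so subtracting $q$ from $t$ does not change
$\ip{L(Y)t}{t}$. We may thus assume that $T_0t\perp Qv^{(0)}$. Then
\eqref{eq:lower}, (a) and Lemma \ref{lem:slater} give $\ip{L(Y)t}{t}\ge0$. By
density, $F(Y)\succeq\ve$ and $L(Y)\succeq0$. Hence $(Y,y)\in\cV$.

\smallskip\emph{Step 4: the value of $p$.}
As $\deg p\le1$, the difference $\ip{p(Y)y}{y}-\lambda(p)$ is a fixed linear
combination of the numbers $\ip{W_jTe_i}{Te_{i'}}$. The block of $W_j^\circ$ on
$K_n$ has norm at most $2n$ for $n\ge1$. So (i) and \eqref{eq:eta} give
\[
0\le\ip{p(Y)y}{y}\le\lambda(p)+C(\sigma^2+\eta).
\]
Choose $\sigma$ with $C\sigma^2<\frac12$. Then choose $\eta$ with
$C\eta<\frac12$ and small enough for Step 2. These choices do not involve $N$.
They determine the $\kappa_n$ and give $\lambda(p)>-1$.
\end{proof}

\section{Main Results}\label{sec:main}

We first produce approximate polynomial certificates with uniform analytic
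bounds, and then pass to a limit. In \S\ref{ss:cost} the pair $(I,p)$ is reduced
and satisfies (i), and $\iota_k$, $\kappa_n$, $\ve_N$ are as in Proposition
\ref{prop:key}.

\subsection{Certificates of Bounded Cost}\label{ss:cost}
An \textbf{expansion} of a matrix polynomial $t$ with $\ell$ columns is a finite
sum $t=\sum_kt_{(k)}$ with $\deg t_{(k)}\le k$. Its \textbf{$n$-cost} is
\[
\cost_n(t)=\sum_ke^{2\theta_nk}\,t_{(k)}^*t_{(k)}\in\cA^{\ell\times\ell}.
\]
The expansion is suppressed in the notation and may change with $n$. For finite
polynomial columns $t=(t_i)$ and $r=(r_k)$, write
\[
h_N(t,r)=\sum_it_i^*G_{\ve_N}t_i+\sum_k(r_k^*\iota_k+\iota_k^*r_k).
\]

\begin{lemma}\label{lem:cost}
There are constants $c_n$ such that for every $N$ one can find $t$, $r$ and
expansions with
\[
\|p-h_N(t,r)\|_n\le\tfrac1N,\qquad
\|\cost_n(t)\|_n\le c_n,\qquad\|\cost_n(r)\|_n\le c_n\qquad(1\le n\le N).
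\]
\end{lemma}

\begin{proof}
Let $\mathfrak B_n$ be the universal unital $C^*$-algebra generated by three
self-adjoint $g$-tuples $X,D,Z$ subject to
\[
\|X\|\le n,\quad\|D\|\le n,\quad G(X)\succeq0,\quad
G(X)+G'(X)[D]\succeq\tfrac1n,\quad\|Z-X\|\le\theta_n .
\]
Evaluation at $Z$ maps $\cA^{\ell\times\ell}$ into $M_\ell(\mathfrak B_n)$, and
the induced seminorm is $\|\cdot\|_n$. Let $\mathcal C$ be the set of all
\[
\big(h_N(t,r),b_1,\dots,b_N\big)
\]
such that $b_n\in M_\ell(\mathfrak B_n)$ satisfies
$b_n\succeq\cost_n(t)+\kappa_n\cost_n(r)$ for some expansions. This set is convex:
to combine two members with weights $s$ and $1-s$, stack $\sqrt s\,t$ on
$\sqrt{1-s}\,t'$ and use $sr+(1-s)r'$. Give the first coordinate the seminorm
$\max_{n\le N}\|\cdot\|_n$. It suffices to show that
$(p,\kappa_1^{-1},\dots,\kappa_N^{-1})$ lies in the closure of $\mathcal C$.

If it does not, the Hahn--Banach theorem gives continuous Hermitian functionals
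$\lambda,\mu_1,\dots,\mu_N$ with
\[
\lambda(h)+\sum_n\mu_n(b_n)>\lambda(p)+\sum_n\mu_n(1)/\kappa_n
\qquad\text{for all }(h,b_1,\dots,b_N)\in\mathcal C .
\]
Each $\mu_n$ is positive, because $b_n$ can be increased at will. As
$0\in\mathcal C$, we have $\lambda(p)<0$, and we normalize $\lambda(p)=-1$. Then
\begin{equation}\label{eq:sep}
\mu_n(1)\le\kappa_n,\qquad
\lambda(h)+\sum_n\mu_n(b_n)>-1\quad\text{on }\mathcal C.
\end{equation}

Fix $n$. The GNS construction for $\mu_n$ gives a Hilbert space $K_n$, points
$X^{(n)}\in\cD_n$ and $Z$ on it with $\|Z-X^{(n)}\|\le\theta_n$, and
$w\in K_n^\ell$ such that $\mu_n(f)=\ip{f(Z)w}{w}$ for
$f\in\cA^{\ell\times\ell}$. Let $E_k=\{a(Z)w:a\in\cM_k\}$, and let $P_k$ project
onto $E_k\ominus E_{k-1}$. Since $Z_j$ is self-adjoint and
$Z_jE_k\subseteq E_{k+1}$, we have $P_kZ_jP_{k'}=0$ for $|k-k'|>1$. Define
\begin{gather*}
S_na=\sum_ke^{\theta_nk}P_k\,a(Z)w,\\
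Z_j^{(n)}=Z_j+(e^{\theta_n}-1)\sum_kP_{k+1}Z_jP_k
+(e^{-\theta_n}-1)\sum_kP_kZ_jP_{k+1}.
\end{gather*}
Then $S_n(x_ja)=Z_j^{(n)}S_na$, and $\|Z^{(n)}-X^{(n)}\|\le\tau_n^2$ by
\eqref{eq:theta}.

Every $a\in\cM$ has an expansion with $a_{(k)}(Z)w=P_ka(Z)w$ for all $k$. To see
this, choose such $a_{(k)}\in\cM_k$ for $k<\deg a$, and let the last term be the
remainder. For this expansion, $\mu_n(\cost_n(a))=\|S_na\|^2$. Use these
expansions, row by row, in \eqref{eq:sep}. Taking $r=0$ and scaling $t$ gives
condition (a) of Proposition \ref{prop:key}. Taking $t=0$, and $r$ with the single
nonzero row $r_k=za$, gives
\[
2\re\big(\bar z\lambda(a^*\iota_k)\big)+|z|^2\sum_n\kappa_n\|S_na\|^2>-1
\qquad(z\in\C),
\]
which implies (b). Finally $\|S_ne_i\|^2=\|w_i\|^2\le\mu_n(1)\le\kappa_n$, which
is (c). Hence $\lambda(p)>-1$, a contradiction.
\end{proof}

\subsection{Proof of the Main Theorem \ref{thm:main}}
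Assume (ii), and let $(X,v)\in\cV$. Then $X$ is regular, so $X\in\Omega$. By
Proposition \ref{prop:null}, $\iota_k(X)v=0$. Evaluating \eqref{eq:P} gives (i).

Assume (i). By Lemma \ref{lem:red} we may suppose that $(I,p)$ is reduced. Let
$t^N$ and $r^N$ be the columns given by Lemma \ref{lem:cost}. For $n\le N$, the
terms of the $n$th expansion of $t^N$ satisfy
$\|t^N_{(k)}\|_n\le\sqrt{c_n}\,e^{-\theta_nk}$. So its partial sums $t^{N,n,k}$
obey
\begin{equation}\label{eq:tails}
\deg t^{N,n,k}\le k,\qquad\|t^{N,n,k}\|_n\le c_n',\qquad
\|t^N-t^{N,n,k}\|_n\le c_n'e^{-\theta_nk},
\end{equation}
with $c_n'$ independent of $N$.

The number $s_N$ of blocks of $t^N$ may grow with $N$. Regard $t^N$ and the
$t^{N,n,k}$ as matrix polynomials with coefficients in $\C^{s_N}$. Applying a
unitary of $\C^{s_N}$ to the coefficients changes neither $h_N(t^N,r^N)$ nor
\eqref{eq:tails}. Enumerate the pairs $(n,k)$ once and for all. The number of
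coefficients of $t^{N,n,k}$ is bounded independently of $N$. Apply the
Gram--Schmidt process to the coefficients in the order of the enumeration. After
the resulting unitary change, $t^{N,n,k}$ is supported in its first $s(n,k)$
blocks, where $s(n,k)$ does not depend on $N$.

For fixed $(n,k)$, the $t^{N,n,k}$ now form a bounded sequence in a
finite-dimensional seminormed space. Pass to a diagonal subsequence along which
each of these sequences converges. By \eqref{eq:tails}, $t^N$ is then uniformly
Cauchy on every $\Omega_n$, and its limit satisfies \eqref{eq:an}. The same
argument, without unitaries, applies to $r^N$, which has a fixed number of rows.

On each $\Omega_n$, the polynomials $G_{\ve_N}$ converge uniformly to
$L\oplus F\oplus1_{2g}$, and $h_N(t^N,r^N)$ converges uniformly to $p$. Splitting
the blocks of the limit of $t^N$ according to this direct sum gives \eqref{eq:P}.
The $\iota_k$ lie in $\rad{L,F}{I}$ by Proposition \ref{prop:null}.\qed

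\subsection{Regular Sets}

\begin{proof}[Proof of Corollary \ref{cor:reg}]
(1) Near a regular point there is a point with $G\succ0$. So $\cU$ contains a
nonempty open set of points on an infinite-dimensional space. For $I=\{0\}$ this
forces $J=\{0\}$, and Theorem \ref{thm:main} gives the certificate. The converse
holds because $\cD\subseteq\Omega$.

Let $\cD$ be bounded. We claim that $\cD=\cD_n$ for some $n$, so that $\Omega_n$
is the required neighborhood. Otherwise pick $X^{(n)}\in\cD\setminus\cD_n$ for each
$n$. Their direct sum lies in $\cD$, hence in some $\cD_n$. Compressing its
direction $D$ to the $n$th summand gives $X^{(n)}\in\cD_n$, a contradiction.

(2) Clearly $0\in\cD$. For $X\in\cD$ take $D=-X/m$. Then $L(X+D)\succeq\frac1m$.
If $f_i$ is homogeneous of degree $e$, then the corresponding block of
$G(X)+G'(X)[D]$ is $(1-\frac em)(1-f_i(X))+\frac em$. If $f_i$ is a sum of squares
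of homogeneous polynomials, then that block is at least
$(1-\frac1m)(1-f_i(X))+\frac1m$. So $X$ is regular. In both cases, $X\in\cU$
implies $sX\in\cU$ for $0\le s\le1$, and Proposition \ref{prop:mat} applies.
\end{proof}

\section{Examples}\label{sec:ex}

We prove the four parts of Proposition \ref{prop:sharp} in turn. In
\S\ref{ss:ex1} and \S\ref{ss:ex3} the letters are $x,y$, and
\[
L=\diag(1+x,\,1-x,\,1+y,\,1-y),\qquad f=(2+x)y+y(2+x).
\]
When $\|X\|\le1$, the solution formula for the Lyapunov equation reads
\begin{equation}\label{eq:lyap}
Y=\int_0^\infty e^{-s(2+X)}f(X,Y)\,e^{-s(2+X)}\,ds .
\end{equation}
At a point with $L\succeq0$, take the direction $D=(-X/4,\frac12-Y)$. The
expressions \eqref{eq:reg} for $L$, $f$ and $y+x^3$ are then
\[
L(\tfrac34X,\tfrac12),\qquad2+X-\tfrac14(XY+YX),\qquad\tfrac12+\tfrac14X^3 .
\]
All three are positive definite, so in both examples every point of $\cD$ is
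regular.

\subsection{Infinitely Many Nonpolynomial Weights}\label{ss:ex1}
Let $F=f$ and $p=y$. By \eqref{eq:lyap}, $p\succeq0$ on $\cD$. Consider any
identity \eqref{eq:P}; here $J=\{0\}$. Evaluate it at $(X,\sigma Y)$, where
$X=\diag(a,b)$ with $a,b\in(-1,1)$, the $2\times2$ matrix $Y$ is Hermitian, and
$\sigma$ is small. At $\sigma=0$ the columns $(p_i)$ and $(q_i)$ vanish, so they
are $O(\sigma)$. Divide by $\sigma$ and let $\sigma\to0$. With
$\phi_i(a)=t_i(a,0)$, the $(1,2)$ entry gives
\[
\sum_i\overline{\phi_i(a)}\,\phi_i(b)=\frac1{4+a+b}
=\int_0^\infty e^{-s(2+a)}e^{-s(2+b)}\,ds .
\]
Cauchy matrices are invertible, so infinitely many $\phi_i$ are nonzero. Moreover,
$e^{-s(2+b)}\mapsto(\phi_i(b))_i$ extends to an isometry from a subspace of
$L^2(0,\infty)$ into $\ell^2$. Hence
$\phi_i(b)=\int_0^\infty e^{-s(2+b)}\psi_i(s)\,ds$ for some $\psi_i\in L^2$. This
integral is analytic for $b>-2$ and tends to $0$ as $b\to\infty$. So no nonzero
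$\phi_i$ is a polynomial.

\subsection{Nonregular Points}\label{ss:ex2}
Let $g=1$, $L=1$, $F=x^3$, $I=\{0\}$ and $p=x$. Then (i) holds. Suppose
\eqref{eq:P} held at the scalars $a$ near $0$, with real analytic columns. Then
$(p_i)$ and $(q_i)$ would vanish at $0$, and we would get $a=O(a^2)$.

\subsection{Closed Nonlinear Inequalities}\label{ss:ex3}
Let $F=f\oplus(y+x^3)$, $I=\cA y$ and $p=x$. Suppose $(X,Y)\in\cD$ and $Yv=0$. By
\eqref{eq:lyap}, $f(X,Y)$ kills each $e^{-sX}v$, and hence the cyclic subspace $K$
of $X$ generated by $v$. By \eqref{eq:lyap} again, $Y$ kills $K$. So $X^3\succeq0$
on $K$, and $\ip{Xv}{v}\ge0$.

On the other hand, a polynomial $\iota$ vanishing at all such pairs vanishes at
the scalar points $(a,0)$ with $0\le a\le1$, and therefore on the whole line
$y=0$. Restricting \eqref{eq:P} to this line gives the identity that was ruled out
in \S\ref{ss:ex2}.

\subsection{Operators Are Needed in General}
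Let $z$ be the row $(x_1+ix_2\ \ x_3+ix_4)$, and take $L=1$, $F=z^*z$ and
$I=\{0\}$. Then $F(X)\succ0$ says that $z(X):H^2\to H$ is bounded below. This is
possible when $H$ is infinite-dimensional, but not when $0<\dim H<\infty$. So
$p=-1$ passes the test on matrix points and violates (i).

\section{Adapting the Theory to Other Settings}\label{sec:adapt}

The paper \cite{HKN} allows non-monic pencils and works over the reals. Both
features reduce to the setting above, with the $\iota_k$ taken from the vanishing
module $J$.

Let $L$ be any linear pencil that has a solution. Restrict the variables to the
affine hull of its solution set, and move the origin to a relative interior point.
Then, for a suitable constant matrix $V$, the pencil $V^*LV$ is monic and has the
same solutions; see \cite[\S6]{HKN} and \cite[\S2]{Vol24}. Theorem
\ref{thm:main} gives \eqref{eq:P}, with $Vq_i$ in place of $q_i$, where regularity
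and $\Omega$ are understood inside the affine hull.

A non-symmetric letter $z$ is replaced by the Hermitian letters $(z+z^*)/2$ and
$(z-z^*)/2i$. Suppose that $L$, $F$, $p$ and the generators of $I$ have real
coefficients in the original letters. Condition (i) is then the same for real and
for complex Hilbert spaces, and $J$ and each $\Omega_n$ are invariant under complex
conjugation. Write each weight and each $\iota_k$ as $t'+it''$, where $t'$ and
$t''$ are real polynomials or limits of them. Averaging \eqref{eq:P} with its
conjugate turns $t^*Ft$ into $(t')^*Ft'+(t'')^*Ft''$, and similarly for the other
terms. The result is a certificate with real weights.

\end{document}
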